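\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\cen}[1]{\operatorname{Cen}_{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Limits of direct sums: prescribed summands and the optimal centroid bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Centroids, direct sums, tensors, degenerations, Loewy length.}
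\subjclass[2020]{Primary 14N07; secondary 15A69, 13E10}

\begin{document}

\begin{abstract}
Canino, Flavi and Jelisiejew proved that a concise tensor is a limit of direct sums with $n$ summands if its centroid contains an element with minimal polynomial of degree $n$. We prove a stronger splitting theorem, which has no hypothesis on minimal polynomials and in which all summands but one are prescribed. We then determine, for every finite algebra $A$ and every Segre--Veronese format, the exact number of summands guaranteed by a centroid isomorphic to $A$. It is the sum of the Loewy lengths of the local factors of $A$. Finally, two cubics in eight variables show that the centroid does not determine the number of summands, even as an algebra of matrices. One of them settles an open case of a question of Kleppe.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
We address three questions about a tensor and the direct sums close to it:
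\begin{enumerate}
\item which tensors split off from it as summands after a small deformation;
\item how many summands its centroid guarantees;
\item whether its centroid determines the number of summands.
\end{enumerate}

Throughout, tensors lie in a space $S^{d_1}V_1\ot\cdots\ot S^{d_e}V_e$ of order $D=d_1+\cdots+d_e\geq3$. The tuple $(d_1,\dots,d_e)$ is the \emph{format}. The field $\kk$ is algebraically closed, of characteristic zero or larger than every $d_j$. Thus all characteristics are allowed in the Segre format $d_1=\cdots=d_e=1$. Algebras are commutative, unital and finite-dimensional.

\subsection{Direct sums and their limits}
A \emph{direct sum with $n$ summands} is a tensor $T_1+\cdots+T_n$, where $V_j=V_{j,1}\oplus\cdots\oplus V_{j,n}$ and $0\neq T_i\in\bigotimes_jS^{d_j}V_{j,i}$. A \emph{limit} of such sums is a point in the Zariski closure of their set. For a concise tensor $T$ let
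\[
s(T)=\max\{n\mid T\text{ is a limit of direct sums with $n$ summands}\}.
\]
For an arbitrary $T\neq0$ we compute $s(T)$ in its essential variables.

The main tool for studying $s(T)$ is the centroid $\cen T$, an algebra whose definition is recalled in \S\ref{ssec:centroids}. For concise $T$, semicontinuity gives $s(T)\leq\dim\cen T$. Moreover, $s(T)\geq2$ exactly when $\cen T\neq\kk$. For polynomials this comes from \cite{Mam,Kle,BBKT}, see also \cite{Fed}, and for other formats from \cite{CFJ}. For more summands one has the following result.

\begin{teo}[{\cite[Theorem~1.10 and \S5]{CFJ}}]\label{thm:known}
If $T$ is concise and $\cen T$ contains an element with minimal polynomial of degree $n$, then $s(T)\geq n$.
\end{teo}

The paper \cite{CFJ} also gives a normal form for these tensors. For polynomials and a nilpotent element, the bound is already in Kleppe's thesis \cite[Chapter~4]{Kle}, together with a variant for several nilpotent matrices. Kleppe asked whether $s(T)=\dim\cen T$ always holds. He proved this for forms in at most four variables and found counterexamples in more variables. Two problems remain.

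\begin{problem}\label{pb:more}
Construct limits of direct sums from the whole centroid, rather than from the powers of one element.
\end{problem}

\begin{problem}\label{pb:optimal}
For each algebra $A$, find the best lower bound on $s(T)$ that holds for all concise $T$ with centroid $A$.
\end{problem}

\subsection{Splitting off summands}
Let $\nabla T$ be the span of all first partial derivatives of $T$. Our answer to Problem~\ref{pb:more} is stated in terms of these spaces alone.

\begin{teo}\label{thm:split}
Let $T$ be concise, and let $H_1,\dots,H_k$ be nonzero tensors in the same space such that
\[
\nabla H_1\oplus\cdots\oplus\nabla H_k\subsetneq\nabla T,
\]
the sum being direct. Then $T$ is a limit of direct sums $G+H_1'+\cdots+H_k'$, where $G\neq0$ and each $H_i'$ is isomorphic to $H_i$. In particular,
\[
s(T)\geq1+s(H_1)+\cdots+s(H_k).
\]
\end{teo}

Since the summands are prescribed, the theorem can be iterated.

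\begin{cor}\label{cor:chain}
If $T$ is concise and $\nabla T\supsetneq\nabla H_1\supsetneq\cdots\supsetneq\nabla H_{n-1}\neq0$, then $s(T)\geq n$.
\end{cor}

Theorem~\ref{thm:known} is the case $H_i=(r-\lambda_1)\cdots(r-\lambda_i)\circ T$, where $\prod_{i=1}^n(x-\lambda_i)$ is the minimal polynomial of $r$. The gain can be arbitrarily large. Example~\ref{ex:gor} gives complex cubics in $2q+2$ variables for which Theorem~\ref{thm:known} yields $4$ summands and Theorem~\ref{thm:split} yields $q+3$. The proof also provides a normal form (Remark~\ref{rem:normal}) and a version of Theorem~\ref{thm:known} for several commuting elements (Proposition~\ref{prop:graded}).

\subsection{The optimal bound}
For a local algebra $(A,\mathfrak m)$ let $\ell(A)$ be its Loewy length, the least $\ell$ with $\mathfrak m^\ell=0$. In general, let $\ell(A)$ be the sum of the Loewy lengths of the local factors of $A$. The next theorem solves Problem~\ref{pb:optimal} in full.

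\begin{teo}\label{thm:optimal}
Fix a format, a nonzero algebra $A$ and an integer $n\geq1$. The following are equivalent:
\begin{enumerate}
\item\label{it:contains} $s(T)\geq n$ for every concise $T$ whose centroid has a subalgebra isomorphic to $A$;
\item\label{it:equals} $s(T)\geq n$ for every concise $T$ whose centroid is isomorphic to $A$;
\item\label{it:loewy} $n\leq\ell(A)$.
\end{enumerate}
In fact, there is a concise tensor $T$ of the given format with $\cen T\simeq A$ and $s(T)=\ell(A)$.
\end{teo}

In characteristic zero, each power $\mathfrak m^i$ is spanned by $i$-th powers, so $\ell(A)$ is the largest degree of a minimal polynomial in $A$. There Theorem~\ref{thm:optimal} supplies a converse to Theorem~\ref{thm:known} for every algebra. In characteristic $p$ it also raises the bound. For $A=\kk[x_1,\dots,x_q]/(x_1^p,\dots,x_q^p)$, all minimal polynomials have degree at most $p$, while $\ell(A)=q(p-1)+1$.

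We have $\ell(A)=\dim A$ precisely when $A$ is generated by one element. Kleppe's question therefore has the following answer, algebra by algebra.

\begin{cor}
In any format, the equality $s(T)=\dim A$ holds for all concise $T$ with centroid $A$ if and only if $A$ is generated by one element.
\end{cor}

\subsection{What the centroid does not determine}
One would like to compute $s(T)$ exactly from the centroid, using if necessary its action on the spaces $V_j$. This cannot be done.

\begin{prop}\label{prop:cubics}
For $\varepsilon\in\{0,1\}$ consider the concise cubic
\[
F_\varepsilon=x_0u^2+2x_1uv+x_2v^2+z_1^3+z_2^3+z_3^3+uz_2(z_1-z_3)+\varepsilon vz_3(z_1-z_2).
\]
The centroids of $F_0$ and $F_1$ are the same five-dimensional algebra of $8\times8$ matrices, but $s(F_0)=5$ and $s(F_1)=4$.
\end{prop}

Kleppe's counterexamples cover all numbers of variables $m\geq5$ and degrees $d\geq3$, except for six pairs $(m,d)$ listed in \cite[Chapter~1]{Kle}. One of these is $(8,3)$, which $F_1$ settles. We do not obtain a necessary and sufficient condition for $s(T)\geq n$ for an individual tensor and $n\geq3$. By Proposition~\ref{prop:cubics}, a condition valid for all $n$ must involve more than the centroid.

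\section{Preliminary notions}

\subsection{Tensors as multilinear forms}
We view $T$ as a multilinear form on $M_1\times\cdots\times M_D$, where the list $M_1,\dots,M_D$ contains $d_j$ copies of $V_j^\vee$ for each $j$. The form is symmetric in the slots belonging to one $V_j$. Subspaces and linear maps are always chosen to be the same in such slots. For a tuple of linear maps $\varphi$ we write $\varphi^*K(v_1,\dots,v_D)=K(\varphi v_1,\dots,\varphi v_D)$.

The tensor $T$ is \emph{concise} if its contraction with every nonzero vector of every $M_\nu$ is nonzero. This is an open condition. Two properties of $s$ follow from the definition. It is superadditive on direct sums of concise tensors. Also, a concise limit of concise tensors with $s\geq n$ has $s\geq n$.

\subsection{Centroids}\label{ssec:centroids}
The \emph{centroid} $\cen T$ consists of the tuples $r\in\prod_\nu\End(M_\nu)$ for which
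\[
(r\circ T)(v_1,\dots,v_D):=T(v_1,\dots,rv_\nu,\dots,v_D)
\]
does not depend on $\nu$. These are the transposes of the tuples used in \cite{CFJ}. For polynomials this is Harrison's center \cite{Har}; see \cite{JLP,FOS,Jun} for recent developments. We use the following facts.

\begin{teo}[{\cite[Theorem~2.10, Lemma~2.11, Theorem~2.15]{CFJ}}]\label{thm:basic}
Let $T$ be concise. Then $\cen T$ is a commutative algebra acting faithfully on each $M_\nu$, and it acts in the same way on slots in which $T$ is symmetric. The map $r\mapsto r\circ T$ is a bijection from $\cen T$ onto $\{H\mid\nabla H\subseteq\nabla T\}$.
\end{teo}

For concise $T$, contraction identifies $\nabla T$ with $\bigoplus_jV_j^\vee$. Contracting $r\circ T$ with $v$ is the same as contracting $T$ with $rv$. Hence
\begin{equation}\label{eq:image}
\nabla(r\circ T)\quad\text{corresponds to}\quad\textstyle\bigoplus_jrV_j^\vee.
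\end{equation}

\section{Splitting off summands}\label{sec:split}

In this section we prove all the lower bounds on $s(T)$. The degeneration is written down in one step, with no use of Jordan forms.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Write $H_i=b_i\circ T$ with $b_i\in\cen T$, and put $U^i_\nu=b_iM_\nu$. By~\eqref{eq:image} we can choose decompositions
\[
M_\nu=N_\nu\oplus U^1_\nu\oplus\cdots\oplus U^k_\nu,
\]
and some $N_\nu$ is nonzero. Let $\pi_0,\pi_1,\dots,\pi_k$ be the corresponding projections. The centroid is commutative, so for $i\neq i'$ we have $b_iU^{i'}_\nu\subseteq U^i_\nu\cap U^{i'}_\nu=0$.

The value $H_i(v_1,\dots,v_D)$ depends only on the vectors $b_iv_\nu$. Thus $H_i=b_i^*\bar H_i$ for a form $\bar H_i$ on $U^i_1\times\cdots\times U^i_D$, and
\begin{equation}\label{eq:recover}
T(v_1,\dots,v_D)=\bar H_i(b_iv_1,\dots,v_\nu,\dots,b_iv_D)\qquad\text{whenever }v_\nu\in U^i_\nu.
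\end{equation}
It follows that $\bar H_i$ is concise, so it is $H_i$ written in its essential variables. Every element of $\cen T$ preserves the spaces $U^i_\nu$ and restricts to an element of $\cen{\bar H_i}$.

Let $t\in\kk$ be different from the eigenvalues of all the $b_i$. Define
\[
\varphi_i=b_i-t\pi_i\colon M_\nu\to U^i_\nu,\qquad K_i=(b_i-t)^{-1}\circ\bar H_i.
\]
The tensor $K_i$ is isomorphic to $\bar H_i$. Indeed, $d_1$ is invertible in $\kk$, so the unit $(b_i-t)^{-1}$ has a $d_1$-th root in the finite algebra $\cen{\bar H_i}$. Applying this root in the $d_1$ slots of $V_1$ turns $\bar H_i$ into $K_i$.

The map $\varphi_i$ acts as $b_i-t$ on $U^i_\nu$ and kills $U^{i'}_\nu$ for $i'\neq i$. Therefore
\[
(\pi_0,\varphi_1,\dots,\varphi_k)\colon M_\nu\to N_\nu\oplus U^1_\nu\oplus\cdots\oplus U^k_\nu
\]
is block triangular and invertible. Let $G_t$ be the restriction of $T-\sum_i\varphi_i^*K_i$ to $N_1\times\cdots\times N_D$, and set
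\[
T_t=\pi_0^*G_t+\varphi_1^*K_1+\cdots+\varphi_k^*K_k.
\]
This is the direct sum of $G_t,K_1,\dots,K_k$.

We now evaluate $T_t$. On $N_1\times\cdots\times N_D$ it equals $T$. If some $v_\nu$ lies in $U^i_\nu$, then only the term $\varphi_i^*K_i$ contributes. Since $\varphi_iv_\nu=(b_i-t)v_\nu$, we get
\[
T_t(v_1,\dots,v_D)=\bar H_i(\varphi_iv_1,\dots,v_\nu,\dots,\varphi_iv_D).
\]
This is a polynomial in $t$, and by~\eqref{eq:recover} its value at $t=0$ is $T(v_1,\dots,v_D)$. The two cases determine $T_t$. So $T_t$ extends to a polynomial family with $T_0=T$.

For general $t$ the tensor $T_t$ is concise. Then $G_t$ is concise, and it is nonzero because some $N_\nu$ is nonzero. Superadditivity gives $s(T_t)\geq1+\sum_is(H_i)$, and the same bound holds for the limit $T$.
\end{proof}

\begin{rem}[normal form]\label{rem:normal}
For $k=1$, formula~\eqref{eq:recover} recovers $T$ from $\bar H_1$, $b_1$ and the restriction of $T$ to the spaces $N_\nu$. These data are almost free. Take a concise form $\bar H$ on spaces $U_\nu$, any form $G$ on spaces $N_\nu$, and surjections $b\colon N_\nu\oplus U_\nu\to U_\nu$ whose restrictions to the $U_\nu$ give an element of $\cen{\bar H}$. The last condition makes~\eqref{eq:recover} consistent when two arguments lie in the $U_\nu$. So~\eqref{eq:recover} and $G$ define a tensor $T$, for which $b\circ T=b^*\bar H$. Iterating this construction produces all the chains in Corollary~\ref{cor:chain}. The case $b^2=0$ is Mammana's form $\sum_ix_i\,\partial H(\mathbf y)/\partial y_i+G(\mathbf y,\mathbf z)$.
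\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
A derivative that kills $H_1$ kills $\nabla H_i\subseteq\nabla H_1$, hence kills $H_i$. Thus all the $H_i$ are tensors in the essential variables of $H_1$. By induction $s(H_1)\geq n-1$, and Theorem~\ref{thm:split} applies with $k=1$.
\end{proof}

\begin{cor}\label{cor:loewy}
If $T$ is concise and $A\subseteq\cen T$ is a subalgebra, then $s(T)\geq\ell(A)$.
\end{cor}

\begin{proof}
Put $\ell=\ell(A)$. There is a chain of principal ideals
\[
A=b_0A\supsetneq b_1A\supsetneq\cdots\supsetneq b_{\ell-1}A\neq0,\qquad b_0=1,\quad b_{i+1}=x_ib_i.
\]
For local $A$, take $x_0,\dots,x_{\ell-2}\in\mathfrak m$ with nonzero product. In general, shrink the local factors to zero in this way, one after another.

Suppose that $b_{i+1}M_\nu=b_iM_\nu$. Then $x_i$ acts invertibly on $b_iM_\nu$, with inverse given by a polynomial $y$ in $x_i$. Faithfulness gives $b_i=yb_{i+1}$, a contradiction. By~\eqref{eq:image}, the spaces $\nabla(b_i\circ T)$ decrease strictly, and Corollary~\ref{cor:chain} applies.
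\end{proof}

The construction can also retain part of the centroid in the summand $G_t$. This gives an analogue of the distraction of monomial ideals. For one nilpotent element, the hypothesis below always holds, by the Jordan decomposition.

\begin{prop}\label{prop:graded}
Let $T$ be concise and let $r_1,\dots,r_q\in\cen T$. Suppose that there are subspaces $P_\nu$ with $M_\nu=\bigoplus_{\alpha\in\mathbb N^q}r^\alpha P_\nu$. Then $s(T)\geq\dim\kk[r_1,\dots,r_q]$.
\end{prop}

\begin{proof}
For any $\nu$, we have $r^\alpha\neq0$ if and only if $r^\alpha P_\nu\neq0$. The right-hand side is the number of such $\alpha$. We use induction on $\sum_\nu\dim M_\nu$. If all $r_i$ vanish there is nothing to prove, so assume $r_1\neq0$.

Run the proof of Theorem~\ref{thm:split} with $k=1$, $b_1=r_1$ and $N_\nu=\bigoplus_{\alpha_1=0}r^\alpha P_\nu$. The elements $r_2,\dots,r_q$ preserve $N_\nu$, so they commute with $\varphi_1$ and restrict to elements of $\cen{G_t}$. The induction hypothesis applies to $G_t$ with the spaces $P_\nu$, and to $\bar H_1$ with the spaces $r_1P_\nu$. These two tensors account for the exponents with $\alpha_1=0$ and $\alpha_1\geq1$, respectively.
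\end{proof}

\begin{example}\label{ex:gor}
Let $A$ be a complex graded Gorenstein algebra with Hilbert function $(1,q,q,1)$, and let $b\in A_1$ satisfy $bA_1=A_2$. Let $\tau\colon A\to A_3\simeq\mathbb C$ be the projection. The concise cubic $F(a)=\tau(a^3)$ has centroid $A$, see \cite{FOS}. Theorem~\ref{thm:known} gives $s(F)\geq4$. In suitable coordinates,
\[
b\circ F=u^2w+u(y_1^2+\cdots+y_q^2).
\]
This is the Coppersmith--Winograd cubic, which is a limit of sums of $q+2$ cubes \cite{CW}. Hence $s(b\circ F)=q+2$, and Theorem~\ref{thm:split} gives $s(F)\geq q+3$.
\end{example}

\section{An obstruction}

We turn to upper bounds. Let $T$ be a concise symmetric $D$-linear form on a space $M$. It can be regarded as a tensor of any format of order $D$, with all $V_j=M^\vee$, and its centroid does not depend on this choice. For $v\in M$ put
\[
v^\perp=\{u\in M\mid T(v,u,\cdot,\dots,\cdot)=0\},\qquad\rho(v)=\codim v^\perp.
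\]
The number $\rho(v)$ is called the rank of $v$ in \cite{Jun}. Kleppe's obstruction \cite[Theorem~4.13]{Kle} uses the ranks of elements of the centroid, whereas ours uses $\rho$.

\begin{lem}\label{lem:subsets}
Suppose that, in some format, $T$ is a limit of direct sums with $n$ summands. Then there are positive integers $m_1,\dots,m_n$ and $m'_1,\dots,m'_n$, each list summing to $\dim M$, with the following property. For every $S\subseteq\{1,\dots,n\}$ there are subspaces $U,U'\subseteq M$ such that
\[
\dim U=m_S:=\sum_{i\in S}m_i,\qquad\codim U'=m'_S:=\sum_{i\in S}m'_i,\qquad T(U,U',\cdot,\dots,\cdot)=0.
\]
If $e=1$, one can take $m_i=m'_i$.
\end{lem}

\begin{proof}
There are finitely many choices for the dimensions of the summands, so $T$ is a limit of direct sums with fixed dimensions. Let $m_i$ and $m'_i$ be those in the first two slots. The direct sums have the required subspaces. The existence of such subspaces is a closed condition, since Grassmannians are complete.
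\end{proof}

\begin{prop}\label{prop:windows}
Let $M=M^0\supseteq M^1\supseteq\cdots\supseteq M^\ell=0$ be subspaces of dimensions $f_j=\dim M^j$. Suppose that
\[
\rho(v)>\theta_j:=\max(f_j/2,\,2f_{j+1})\qquad\text{for all }0\leq j<\ell\text{ and }v\in M^j\setminus M^{j+1}.
\]
Then $s(T)\leq\ell$ in every format.
\end{prop}

\begin{proof}
We have $\theta_{j+1}\leq2f_{j+1}\leq\theta_j$. So every subspace of dimension greater than $f_{j+1}$ contains a vector with $\rho>\theta_j$.

Take the integers from Lemma~\ref{lem:subsets} and a nonempty set $S$. Define $j$ by $f_{j+1}<m_S\leq f_j$. The lemma gives a subspace of dimension $m_S$ on which $\rho\leq m'_S$. Hence $m'_S>\theta_j\geq f_{j+1}$. Applied to the complement of $S$, the lemma gives a subspace of dimension $m'_S$ on which $\rho\leq m_S$. Hence $m_S>\theta_j$. Thus every nonempty sum $m_S$ lies in one of the $\ell$ intervals $(\theta_j,f_j]$.

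If $n>\ell$, two of the numbers $m_i$ lie in the same interval $(\theta_j,f_j]$. Their sum lies in $(f_j,2f_j]$. It is too large for the intervals of index at least $j$. It is too small for those of index $i<j$, because $\theta_i\geq2f_{i+1}\geq2f_j$. This is a contradiction.
\end{proof}

\section{Tensors with a given centroid}

In this section we fix an algebra $A$ and put $\ell=\ell(A)$. We construct a symmetric form with centroid $A$ that satisfies the hypothesis of Proposition~\ref{prop:windows}. The form has one layer for each step of the Loewy filtration, and each layer is much smaller than the previous one.

\subsection{The construction}
Running through the powers of the maximal ideal in each local factor in turn, we obtain ideals
\[
A=I_0\supsetneq I_1\supsetneq\cdots\supsetneq I_\ell=0
\]
such that $A$ acts on $I_j/I_{j+1}$ through a homomorphism $\chi_j\colon A\to\kk$. Put $h_j=\dim I_j/I_{j+1}$, $\delta=\dim A$ and $\kappa=10\delta$. Write $\kk[x]_{<h}$ for the polynomials of degree less than $h$. Choose linear maps $\lambda_j\colon A\to\kk[x]$ that vanish on $I_{j+1}$ and induce isomorphisms $I_j/I_{j+1}\simeq\kk[x]_{<h_j}$.

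For $0\leq j<\ell$ take a vector space $W_j=W'_j\oplus Z_j$ of dimension $c_j$, with $\dim Z_j=2$. The integers $c_j$ are fixed below. Let $g$ be one further symbol, and set
\[
P_j=\kk[x]_{<\kappa}\ot W_j,\qquad P_\ell=\kk g,\qquad P=\bigoplus_{j=0}^\ell P_j,\qquad P_{>j}=\bigoplus_{i>j}P_i.
\]
We identify $W_j$ with $1\ot W_j\subseteq P_j$. For $j<\ell$ define the ring
\[
R_j=\bigl(\kk[x]\ot\Sym(W_j\oplus P_{>j})\bigr)\big/\bigl(gz\mid z\in Z_i,\ j\leq i<\ell\bigr).
\]
Here $P_{>j}$ is treated as an abstract vector space, so that a basis of it gives independent variables. Let $\iota_j\colon P\to R_j$ be the linear map that kills $P_i$ for $i<j$, sends $x^h\ot w\in P_j$ to $x^hw$, and sends $P_{>j}$ identically to the variables. The map
\[
\Phi_j\colon I_j\ot P\to R_j,\qquad a\ot p\mapsto\lambda_j(a)\iota_j(p)
\]
has image
\begin{equation}\label{eq:E}
E_j=\kk[x]_{<\kappa+h_j-1}\,W_j\ \oplus\ \kk[x]_{<h_j}\,P_{>j}.
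\end{equation}
Put $e_j=\dim E_j+\cdots+\dim E_{\ell-1}$ and $e_\ell=0$. Choose $c_{\ell-1},\dots,c_0$, in this order, so that
\[
c_j\geq240\kappa,\qquad\delta\dim P_{>j}+e_{j+1}\leq0.1\,\kappa c_j.
\]
Since $\dim E_j\leq1.1\,\kappa c_j+\delta\dim P_{>j}$, we get
\begin{equation}\label{eq:sizes}
e_j\leq1.2\,\kappa c_j,\qquad e_{j+1}\leq0.1\,\kappa c_j.
\end{equation}
Finally, fix nonzero vectors $w_j\in W'_j$, and let $P'_j=\kk[x]_{<\kappa}\ot W'_j$. We regard $P_j$ as a subspace of $R_j$ by means of $\iota_j$.

\begin{lem}\label{lem:general}
There is a linear functional $\tau_j\colon R_j\to\kk$ such that, for every nonzero $f\in E_j$:
\begin{enumerate}
\item\label{it:rank} the bilinear form $(p,q)\mapsto\tau_j(fw_j^{D-3}pq)$ on $P'_j$ has rank at least $0.8\,\kappa c_j$;
\item\label{it:marker} if $f$ does not involve $g$, then $\tau_j(fw_j^{D-3}Z_jP'_j)\neq0$.
\end{enumerate}
\end{lem}

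\begin{proof}
Only the restriction of $\tau_j$ to a fixed finite-dimensional subspace matters. We show that, for each $f$, each condition fails in codimension greater than $\dim E_j$. The union of the bad loci over all $f$ is then not dense, which proves the lemma.

Consider~\eqref{it:rank}. The ring $R_j$ is a free module over the domain $\kk[x]\ot\Sym W'_j$. Hence multiplication by $fw_j^{D-3}$ is injective on
\[
L=P'_jP'_j=\kk[x]_{<2\kappa-1}\ot S^2W'_j,
\]
and $\tau_j\mapsto\tau_j(fw_j^{D-3}\,\cdot\,)$ is a linear surjection onto $L^\vee$. It is thus enough to bound the codimension of the closed cone $Y\subseteq L^\vee$ of functionals $\sigma$ for which the form $\sigma(pq)$ on $P'_j$ has rank less than $0.8\,\kappa c_j$.

For a symmetric bilinear form $B$ on $W'_j$, let $\sigma_B(x^hww')$ equal $B(w,w')$ if $h=\kappa-1$, and $0$ otherwise. These functionals form a linear subspace $\Lambda\subseteq L^\vee$. The form $\sigma_B(pq)$ is block antidiagonal, of rank $\kappa\operatorname{rank}B$. So $\sigma_B\in Y$ forces $B$ to have corank greater than $0.2c_j-2\geq0.1c_j$. Symmetric matrices of corank at least $\gamma$ have codimension $\gamma(\gamma+1)/2$. Every component of $Y$ meets $\Lambda$ at the origin, so
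\[
\codim Y\geq\codim_\Lambda(Y\cap\Lambda)>c_j^2/200\geq1.2\,\kappa c_j\geq\dim E_j.
\]

Consider~\eqref{it:marker}. The polynomials not involving $g$ form a subring of $R_j$ which is a domain. Hence $fw_j^{D-3}Z_jP'_j$ has dimension $2\kappa(c_j-2)>\dim E_j$. This dimension is the codimension of the bad locus.
\end{proof}

Fix such functionals. Define a symmetric $D$-linear form on the free $A$-module $A\ot P$ by
\begin{equation}\label{eq:theta}
\Theta(a_1\ot p_1,\dots,a_D\ot p_D)=\sum_{j=0}^{\ell-1}\tau_j\bigl(\lambda_j(a_1\cdots a_D)\,\iota_j(p_1)\cdots\iota_j(p_D)\bigr).
\end{equation}
Elements of $A$ can be moved from one slot to another, so the radical of $\Theta$ is a submodule. Let $M$ be the quotient by the radical, and let $T$ be the induced concise form. We obtain a homomorphism $A\to\cen T$. Let $M^j\subseteq M$ be the image of $I_j\ot P$, and put $f_j=\dim M^j$. We write $\bar v$ for the class of $v\in A\ot P$ and identify $P$ with $1\ot P$.

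\subsection{Ranks of vectors}
For $v\in I_j\ot P$ and $p,q\in P_j$ we have
\begin{equation}\label{eq:layer}
\Theta(v,p,q,w_j,\dots,w_j)=\tau_j\bigl(\Phi_j(v)\,w_j^{D-3}pq\bigr).
\end{equation}
Indeed, the terms of~\eqref{eq:theta} with index $i<j$ vanish because $\lambda_i(I_j)=0$. Those with $i>j$ vanish because $\iota_i(p)=0$.

\begin{lem}\label{lem:ranks}
Let $v\in I_j\ot P$. If $\Phi_j(v)=0$, then $\bar v\in M^{j+1}$. Otherwise
\[
\rho(\bar v)>\max(f_j/2,\,2f_{j+1}).
\]
\end{lem}

\begin{proof}
Suppose that $\Phi_j(v)=0$. Write $v=v'+v''$ with $v'\in I_j\ot(P_0\oplus\cdots\oplus P_j)$ and $v''\in I_j\ot P_{>j}$. Their images lie in different summands of~\eqref{eq:E}, so both images vanish. The map $\Phi_j$ induces an isomorphism from $(I_j/I_{j+1})\ot P_{>j}$ onto the second summand. Hence $v''\in I_{j+1}\ot P$.

Next, put $v'$ in the first slot of~\eqref{eq:theta}. The terms with $i<j$ vanish because $\lambda_i(I_j)=0$, and those with $i>j$ vanish because $\iota_i$ kills $P_0,\dots,P_j$. The remaining term is
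\[
\chi_j(a_2\cdots a_D)\,\tau_j\bigl(\Phi_j(v')\iota_j(p_2)\cdots\iota_j(p_D)\bigr)=0.
\]
So $v'$ lies in the radical, and $\bar v\in M^{j+1}$.

This first assertion gives $f_j-f_{j+1}\leq\dim E_j$ for all $j$, hence $f_j\leq e_j$. If $\Phi_j(v)\neq0$, then~\eqref{eq:layer} and Lemma~\ref{lem:general}\eqref{it:rank} give $\rho(\bar v)\geq0.8\,\kappa c_j$. We conclude by~\eqref{eq:sizes}.
\end{proof}

\subsection{The centroid}

\begin{lem}\label{lem:centroid}
The homomorphism $A\to\cen T$ is an isomorphism.
\end{lem}

\begin{proof}
For $a\in I_j\setminus I_{j+1}$ we have $\Phi_j(a\ot g)=\lambda_j(a)g\neq0$. By Lemma~\ref{lem:ranks},
\begin{equation}\label{eq:ag}
\rho(a\bar g)>f_j/2.
\end{equation}
In particular $a\bar g\neq0$, so the homomorphism is injective.

Let $Z\subseteq M$ be the image of $\bigoplus_jZ_j$, and let $Z^\perp=\bigcap_{z\in Z}z^\perp$. We claim that $Z^\perp=A\bar g$. The inclusion $\supseteq$ holds because $\iota_j(g)\iota_j(z)=0$ for all $j$ and all $z\in\bigoplus_iZ_i$.

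For the converse, take $\bar v\in Z^\perp$ with $v\in I_j\ot P$. After subtracting $a\ot g$ for a suitable $a\in I_j$, we may assume that $\Phi_j(v)$ does not involve $g$. Then~\eqref{eq:layer} and Lemma~\ref{lem:general}\eqref{it:marker} force $\Phi_j(v)=0$, so $\bar v\in M^{j+1}$. Repeating this step for $j=0,\dots,\ell-1$ proves the claim.

Now let $r\in\cen T$. For $z\in Z$ we have
\[
T(r\bar g,z,v_3,\dots,v_D)=T(\bar g,z,rv_3,\dots,v_D)=0.
\]
Thus $r\bar g\in A\bar g$. After subtracting an element of $A$, we may assume that $r\bar g=0$. It remains to show that $r=0$. Suppose not, and let $j<\ell$ be maximal with $rM\subseteq M^j$.

Choose $v$ with $rv\notin M^{j+1}$. Since $\ker r\subseteq(rv)^\perp$, Lemma~\ref{lem:ranks} gives
\[
\dim rM\geq\rho(rv)>f_j/2.
\]
On the other hand, $r\bar g=0$ implies $rM\subseteq M^j\cap\bar g^\perp$. Take $a\in I_j\setminus I_{j+1}$. Multiplication by $a$ maps $M$ into $M^j$, and the preimage of $\bar g^\perp$ under this map is $(a\bar g)^\perp$. By~\eqref{eq:ag}, the subspace $M^j\cap\bar g^\perp$ has codimension greater than $f_j/2$ in $M^j$. So $\dim rM<f_j/2$, a contradiction.
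\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Corollary~\ref{cor:loewy} gives \eqref{it:loewy}$\Rightarrow$\eqref{it:contains}, and \eqref{it:contains}$\Rightarrow$\eqref{it:equals} is clear. Regard the form $T$ constructed above as a tensor of the given format. It is concise, and its centroid is $A$ by Lemma~\ref{lem:centroid}. By Lemma~\ref{lem:ranks} it satisfies the hypothesis of Proposition~\ref{prop:windows}. Hence $s(T)\leq\ell(A)$, and equality holds by Corollary~\ref{cor:loewy}. This proves \eqref{it:equals}$\Rightarrow$\eqref{it:loewy} and the final assertion.
\end{proof}

\section{Two cubics with the same centroid}

\begin{proof}[Proof of Proposition~\ref{prop:cubics}]
Let $T$ be the trilinear form of $F_\varepsilon$. Write $M=X\oplus Y\oplus Z$, where the summands are dual to the variables $x_i$, to $u,v$, and to the $z_i$, respectively. We have $T(X,X\oplus Z,\cdot)=0$, and $T$ identifies $X$ with the space of symmetric bilinear forms on $Y$.

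For $w\in M$ let $c_w$ be the restriction of $T(w,\cdot,\cdot)$ to $Z\times Z$. It vanishes for $w\in X$. Up to nonzero scalars, the basis vectors of $Z$ and $Y$ give the conics
\begin{equation}\label{eq:conics}
z_1^2,\quad z_2^2,\quad z_3^2,\quad z_2(z_1-z_3),\quad\varepsilon z_3(z_1-z_2).
\end{equation}
If $T(w,\cdot,\cdot)=0$, then the blocks $X\times Y$, $Z\times Z$ and $Y\times Y$ show in turn that the $Y$-, $Z$- and $X$-components of $w$ vanish. So $F_\varepsilon$ is concise.

\emph{The centroid.} Every cubic $H(u,v)$ has $\nabla H\subseteq\langle u^2,uv,v^2\rangle\subseteq\nabla F_\varepsilon$. It defines an element of the centroid that maps $M$ into $X$ and does not depend on $\varepsilon$. We show that these elements and the identity span the centroid.

Let $r\in\cen T$. If $w\in X$ has $\rho(w)=1$, then $(rw)^\perp\supseteq w^\perp$, so $rw\in\kk w$. Such vectors form a smooth conic in $\mathbb PX$, so $r$ is a scalar on $X$. After subtracting this scalar we have $rX=0$. Then $T(X,rM,\cdot)=0$, and so $rM\subseteq X\oplus Z$.

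Let $\bar r\colon M\to Z$ be the $Z$-component of $r$. The map $\bar r|_Z$ is self-adjoint for all the conics~\eqref{eq:conics}. The first three make it diagonal, and the fourth makes it a scalar $\alpha$. It follows that $c_{\bar rw}=\alpha c_w$ for all $w$. The left-hand side is always diagonal and the fourth conic is not, so $\alpha=0$ and $\bar r=0$. Thus $rM\subseteq X$, which means that $r\circ F_\varepsilon$ is a cubic in $u,v$.

\emph{Lower bounds.} We adapt the usual degeneration of five collinear points. Choose pairwise non-proportional linear forms $l_0,\dots,l_4$ in $u,v$ with $l_0\in\kk u$, scaled so that $\sum_il_i^3=0$. Write
\[
x_0u^2+2x_1uv+x_2v^2=3(y_2l_2^2+y_3l_3^2+y_4l_4^2),
\]
where $y_2,y_3,y_4$ is a basis of $\langle x_0,x_1,x_2\rangle$. The remaining part $G$ of $F_0$ involves only $u,z_1,z_2,z_3$. Hence
\[
F_0=\lim_{t\to0}\Bigl[\bigl(t^{-1}l_0^3+G\bigr)+t^{-1}l_1^3+\sum_{i=2}^4t^{-1}(l_i+ty_i)^3\Bigr]
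\]
is a limit of direct sums with five summands. As $\dim\cen{F_0}=5$, we get $s(F_0)=5$. Theorem~\ref{thm:split}, applied to $l_2^3,l_3^3,l_4^3$, gives $s(F_1)\geq4$.

\emph{Upper bound for $F_1$.} Suppose that $s(F_1)\geq5$. The partitions of $8$ into five parts are $(4,1,1,1,1)$, $(3,2,1,1,1)$ and $(2,2,2,1,1)$. In each of them some parts sum to $4$. By Lemma~\ref{lem:subsets} there are four-dimensional subspaces $U,U'$ with $T(U,U',\cdot)=0$. In particular, $\rho\leq4$ on both.

For $\varepsilon=1$ the conics~\eqref{eq:conics} are linearly independent. Suppose that $w$ has a nonzero $Y$-component. In the order $X,Z,Y$, the matrix of $T(w,\cdot,\cdot)$ is block antitriangular. Its antidiagonal blocks have ranks $2$, $\operatorname{rank}c_w\geq1$ and $2$, so $\rho(w)\geq5$. Therefore $U,U'\subseteq X\oplus Z$.

Since $\dim X=3$, the spaces $U$ and $U'$ contain vectors with nonzero $Z$-components $z$ and $z'$. Then $c_w(z,z')=0$ for all $w$, so $zz'\in S^2Z$ annihilates all five conics. Their annihilator is spanned by $\partial_1\partial_2+\partial_1\partial_3+\partial_2\partial_3$, where $\partial_i=\partial/\partial z_i$. This quadric has rank three, so it is not a product. The contradiction shows that $s(F_1)=4$.
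\end{proof}

\begin{thebibliography}{BBKT}
\bibitem[BBKT]{BBKT} W.~Buczy\'nska, J.~Buczy\'nski, J.~Kleppe, Z.~Teitler, \emph{Apolarity and direct sum decomposability of polynomials}, Michigan Math. J. \textbf{64} (2015); arXiv:1307.3314.
\bibitem[CFJ]{CFJ} S.~Canino, C.~Flavi, J.~Jelisiejew, \emph{Detecting direct sums of tensors and their limits}, arXiv:2512.05215.
\bibitem[CW]{CW} D.~Coppersmith, S.~Winograd, \emph{Matrix multiplication via arithmetic progressions}, J. Symbolic Comput. \textbf{9} (1990), 251--280.
\bibitem[Fed]{Fed} M.~Fedorchuk, \emph{Direct sum decomposability of polynomials and factorization of associated forms}, arXiv:1705.03452.
\bibitem[FOS]{FOS} C.~Flavi, W.~Obcowska, T.~Seynnaeve, \emph{Polynomials of minimal border rank}, arXiv:2606.23814.
\bibitem[Har]{Har} D.~K.~Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975), 123--138.
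\bibitem[JLP]{JLP} J.~Jelisiejew, J.~M.~Landsberg, A.~Pal, \emph{Concise tensors of minimal border rank}, Math. Ann. \textbf{388} (2024).
\bibitem[Jun]{Jun} J.~Jung, \emph{A dimension bound for symmetrizer groups of projective hypersurfaces}, arXiv:2603.19642.
\bibitem[Kle]{Kle} J.~Kleppe, \emph{Additive splittings of homogeneous polynomials}, doctoral thesis, University of Oslo, 2005; arXiv:1307.3532.
\bibitem[Mam]{Mam} C.~Mammana, \emph{Una caratterizzazione delle ipersuperficie non individuate dal loro primo sistema polare}, 1957.
\end{thebibliography}

\end{document}
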